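\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\kvec{{\boldsymbol{k}}}
\def\xvec{{\boldsymbol{x}}}
\def\kmax{k_{\mathrm{max}}}
\def\Hrk{\mathcal{H}_r(\kvec)}
\def\Hrkx{\mathcal{H}_r(\kvec,X)}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title{Enumerating sparse uniform hypergraphs\\
with forbidden edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r=r(n)\geq 3$, let $\kvec$ be a degree sequence with sum $M$ and maximum
entry $\kmax$, and let $X$ be a set of $t$ forbidden edges. Aldosari and
Greenhill determined the asymptotic number of simple $r$-uniform hypergraphs
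which have degree sequence $\kvec$ and avoid $X$. We give a short proof of their
theorem which uses no earlier enumeration result. The only operation needed is
the exchange of two points in the configuration model. The proof works under the
slightly weaker conditions $r^2\kmax^2+\kmax^3=o(M)$ and $t\,\kmax^3=o(M^2)$.
\end{abstract}

\section{Introduction}

Random hypergraphs with prescribed degrees are a natural model for networks in
which interactions involve more than two objects. To count substructures in this
model, one needs to know how many hypergraphs with given degrees avoid a given
set of edges. In the sparse range this question was answered by Aldosari and
Greenhill~\cite{AG}. Our purpose is to give a simpler, self-contained proof of
their result.

We first fix notation. All hypergraphs have vertex set $V=\{v_1,\ldots,v_n\}$
and are $r$-\emph{uniform}: each edge consists of $r$ vertices, counted with
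multiplicity. A vertex occurring more than once in an edge is a \emph{loop}, and
a hypergraph with neither loops nor repeated edges is \emph{simple}. Write
$(a)_b=a(a-1)\cdots(a-b+1)$. For a nonzero sequence $\kvec=(k_1,\ldots,k_n)$ of
non-negative integers, put
\[
 M=M(\kvec)=\sum_{i=1}^n k_i,\qquad
 M_2=M_2(\kvec)=\sum_{i=1}^n (k_i)_2,\qquad
 \kmax=\max_i k_i.
\]
The simple hypergraphs with degree sequence $\kvec$ form the set $\Hrk$. Those
which share no edge with a given simple hypergraph $X$ form the subset $\Hrkx$.
Each of $r$, $\kvec$ and $X$ may depend on $n$. Limits are taken as $n\to\infty$
through values for which $r$ divides $M$, and all implicit constants are
absolute.

\begin{theorem}\label{main}
Let $r\geq 3$, and let $X$ be a simple $r$-uniform hypergraph on $V$ with $t$
edges. Suppose that
\[
 \varepsilon=\frac{r^2\kmax^2+\kmax^3}{M}=o(1)
 \qquad\text{and}\qquad
 \tau=\frac{t\,\kmax^3}{M^2}=o(1).
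\]
Then a uniformly random element of $\Hrk$ avoids all edges of $X$ with
probability $\exp(O(\tau))$, and
\[
 |\Hrkx|=\frac{M!}{(M/r)!\; r!^{M/r}\,\prod_{i=1}^n k_i!}\,
 \exp\left(-\frac{(r-1)M_2}{2M}+O(\varepsilon+\tau)\right).
\]
\end{theorem}

The theorem of Aldosari and Greenhill~\cite[Theorem~1.1]{AG} is the same
statement with $\varepsilon$ and $\tau$ replaced throughout by
\[
 \frac{r^4\kmax^3}{M}\geq\varepsilon
 \qquad\text{and}\qquad
 \rho=\frac{t\,\kmax^3}{M^2}+\frac{r\,t\,\kmax^4}{M^3}\geq\tau,
\]
so it follows at once. As in~\cite{AG}, a formula for avoiding edges yields one
for containing them.

\begin{corollary}\label{contain}
Let $r\geq 3$, and let $X$ be a simple $r$-uniform hypergraph on $V$ with $t$
edges, whose degree sequence $\xvec\neq\kvec$ satisfies $x_i\leq k_i$ for every
$i$. If
\[
 \beta=\frac{r^2\kmax^2+\kmax^3}{M-rt}+\frac{t\,\kmax^3}{(M-rt)^2}=o(1),
\]
then a uniformly random element of $\Hrk$ contains $X$ with probability
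\[
 \frac{(M/r)_t\; r!^t\,\prod_{i=1}^n (k_i)_{x_i}}{(M)_{rt}}\,
 \exp\left(\frac{r-1}{2}
 \left(\frac{M_2}{M}-\frac{M_2(\kvec-\xvec)}{M-rt}\right)+O(\beta)\right).
\]
\end{corollary}

\begin{proof}
Deleting the edges of $X$ shows that the probability equals
$|\mathcal{H}_r(\kvec-\xvec,X)|/|\mathcal{H}_r(\kvec,\emptyset)|$. Apply
Theorem~\ref{main} to the numerator and the denominator, noting that
$M(\kvec-\xvec)=M-rt$.
\end{proof}

\subsection{History}

Sparse graphs with given degrees and forbidden edges were counted by
McKay~\cite{McK85}. For fixed $r\geq 3$ and $X=\emptyset$, the formula of
Theorem~\ref{main} is due to Dudek, Frieze, Ruci\'nski and
\v{S}ileikis~\cite{DFRS} in the regular case, and to Blinovsky and
Greenhill~\cite{BGa} in general. The proof in~\cite{BGa} discards several kinds
of exceptional configuration, sorts the rest by their number of loops, compares
consecutive classes by switchings, and applies a summation lemma. For growing
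$r$, Blinovsky and Greenhill~\cite[Corollary~2.3]{BGb} deduced the formula from
the enumeration of sparse $0$--$1$ matrices by Greenhill, McKay and
Wang~\cite{GMW}, together with a subgraph estimate of McKay~\cite{McK81}.

Aldosari and Greenhill~\cite{AG} take this formula for $|\Hrk|$ as given, and
bound the probability of each forbidden edge using a switching on three edges.
Later, Kam\v{c}ev, Liebenau and Wormald~\cite[Section~2.2]{KLW} gave a short
proof of a sharper bound, of the same order as our~\eqref{q}, using a switching
on $r$ edges. Their bound can replace the switching analysis of~\cite{AG}, but
the formula for $|\Hrk|$ must then still be proved separately. They also count
sparse hypergraphs beyond the range of~\cite{BGb}; see~\cite[Theorem~1.3]{KLW}.
For related work, see~\cite{EJKO} on edge probabilities in regular hypergraphs
and~\cite{KVV} on a sequential construction which allows forbidden edges.

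Our argument owes several ideas to earlier work. The configuration model is that
of Bollob\'as~\cite{Bol}, used for hypergraphs in~\cite{CFMR}.
Lemma~\ref{forward} is a switching bound in the style of McKay~\cite{McK81}.
Bounding repeated edges by a first moment, after loops have been excluded, is
done in the language of bipartite graphs in~\cite{BGb,DGKRS}. Lu and
Sz\'ekely~\cite{LS} obtain enumeration formulae by imposing constraints one at a
time, with the conditional probabilities controlled by the Local Lemma and a
matching upper bound. Finally, Janson~\cite{Jan} compares configuration models
by splitting vertices, and ratios of counts for neighbouring degree sequences
are central to~\cite{KLW,LW}. What we contribute is a combination of these ideas
in which one elementary bound handles loops, repeated edges and forbidden edges.

\subsection{Structure of our argument}

Fix a set of $M$ \emph{points}. A \emph{configuration} is an unordered partition
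of the points into \emph{blocks} of size $r$. The number of configurations is
\[
 \Phi=\frac{M!}{(M/r)!\; r!^{M/r}}.
\]
Suppose that the points are also divided into \emph{cells}. Two distinct points
in the same cell are \emph{twins}, and a configuration is \emph{loopless} if no
block contains a pair of twins.

When the cells are $C_1,\ldots,C_n$ with $|C_i|=k_i$, replacing each point of
$C_i$ by $v_i$ turns a configuration $Q$ into a hypergraph $G(Q)$. Every
$H\in\Hrk$ arises from exactly $\prod_i k_i!$ configurations, all loopless.
Indeed, as the edges of $H$ are distinct, such a configuration amounts to a
bijection, for each $i$, between $C_i$ and the edges of $H$ at $v_i$.

We perform all switchings among loopless configurations, so we never have to
check whether a switching creates a repeated or forbidden edge.
Lemma~\ref{forward} bounds the probability that given points share a block.
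Repeated and forbidden edges are then each dealt with by a union bound. To count
the loopless configurations, we start from singleton cells and assemble
$C_1,\ldots,C_n$ one point at a time. The proportion lost at each step is given
by Lemma~\ref{reverse}, which is deduced from Lemma~\ref{forward}. The whole
proof is in Section~\ref{s:switch}, and Section~\ref{s:application} records an
application.

\section{The switchings}\label{s:switch}

Put $L=M-3r\kmax$. Since $r\kmax=o(M)$, we have $L\sim M$, and we may assume
that $L>r\kmax$.

In the next two lemmas, the cells form \emph{any} partition of the points into
sets of size at most $\kmax$ for which a loopless configuration exists, and $Q$
is a uniformly random loopless configuration. To \emph{exchange} two points $a$
and $c$ is to apply the transposition $(a\;c)$ to every block. For fixed $a$ and
$c$, this operation is its own inverse.

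\subsection{Forward switching}

Moving a point out of a block gives an upper bound.

\begin{lemma}\label{forward}
Let $S$ be a set of $s$ points, where $1\leq s\leq r$. Then
\[
 \P(S\text{ lies in one block of }Q)\leq\frac{(r-1)_{s-1}}{L^{s-1}}.
\]
The same bound holds conditional on $B\in Q$, for any set $B$ disjoint from $S$
with $\P(B\in Q)>0$.
\end{lemma}

\begin{proof}
In the conditional case, consider only configurations having $B$ as a block;
otherwise put $B=\emptyset$. Let $N(S)$ be the number of loopless configurations
in which $S$ lies in one block. Suppose that $s\geq 2$, and fix $a\in S$.

Given a configuration counted by $N(S)$, choose a point $c$ which lies outside
$B$, outside every cell meeting the block of $a$, and outside every block
meeting the cell of $a$. These conditions exclude at most $r+r\kmax+r\kmax$
points, so there are at least $L$ choices. Exchanging $a$ and $c$ creates no
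loop and leaves $B$ untouched, so the result is counted by $N(S\setminus\{a\})$.

The original configuration is determined by the result and $c$. In the result,
$c$ is one of the $r-s+1$ other points of the block containing
$S\setminus\{a\}$. Hence
\[
 L\,N(S)\leq (r-s+1)\,N(S\setminus\{a\}).
\]
Iterate until one point remains, when $N$ counts all the loopless configurations
under consideration.
\end{proof}

\subsection{Reverse switching}

A point with no twins can be moved into any block, and this gives a matching
lower bound. Write $p(a,b)$ for the probability that the points $a$ and $b$
share a block of $Q$.

\begin{lemma}\label{reverse}
If $a$ has no twins and $b\neq a$, then
\[
 p(a,b)=\frac{r-1}{M}\left(1+O\left(\frac{r\kmax}{M}\right)\right).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{forward} gives $p(a,b)\leq (r-1)/L$. For the lower bound, fix a point
$c\notin\{a,b\}$ and suppose that $b$ and $c$ share a block $B$ of $Q$. After
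exchanging $a$ and $c$, the points $a$ and $b$ share a block. The result is
loopless unless $a\notin B$ and the block of $a$ in $Q$ contains a twin of $c$.
There are fewer than $\kmax$ twins of $c$, all outside $B$. So, conditional on
$B$, this failure has probability at most $r\kmax/L$, by Lemma~\ref{forward}
with $s=2$. As the exchange is injective,
\[
 p(a,b)\geq\left(1-\frac{r\kmax}{L}\right)p(c,b).
\]
This also holds trivially for $c=a$. Sum over all $c\neq b$ and use
$\sum_{c\neq b}p(c,b)=r-1$ to obtain $M\,p(a,b)\geq(1-r\kmax/L)(r-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
\emph{Loops.} Begin with every point in a cell of its own, so that all $\Phi$
configurations are loopless. Build each $C_i$ by adding singletons one at a
time. When a singleton $a$ joins a cell of size $j$, we lose exactly those
loopless configurations in which $a$ shares a block with one of the $j$ points
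of that cell. These $j$ events are disjoint, because the $j$ points lie in
different blocks. By Lemma~\ref{reverse}, the number of loopless configurations
is multiplied by
\[
 1-\frac{j(r-1)}{M}\left(1+O\left(\frac{r\kmax}{M}\right)\right)
 =\exp\left(-\frac{j(r-1)}{M}+O\left(\frac{r^2\kmax^2}{M^2}\right)\right).
\]
This factor is positive, so the lemma applies again at the next step. There are
fewer than $M$ steps, and the values of $j$ sum to
$\sum_i\binom{k_i}{2}=M_2/2$. Thus the number of loopless configurations for the
cells $C_1,\ldots,C_n$ is
\begin{equation}\label{loopless}
 \Phi\,\exp\left(-\frac{(r-1)M_2}{2M}
 +O\left(\frac{r^2\kmax^2}{M}\right)\right).
\end{equation}
Let $Q$ be one of these, chosen uniformly at random.

\medskip\noindent
\emph{Repeated edges.} A given set $e$ of $r$ vertices arises from at most
$\kmax^r$ possible blocks. By Lemma~\ref{forward} with $s=r$, the probability
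that $e$ is an edge of $G(Q)$ is at most
\begin{equation}\label{q}
 q=\frac{(r-1)!\,\kmax^r}{L^{r-1}}
 =\frac{2\kmax^3}{L^2}\,\prod_{j=3}^{r-1}\frac{j\,\kmax}{L}
 \leq\frac{2\kmax^3}{L^2}.
\end{equation}
In the same way, conditional on $B\in Q$, the probability that another block
gives the same edge as $B$ is at most $q$. Hence $G(Q)$ fails to be simple with
probability at most $\sum_B\P(B\in Q)\,q=qM/r=O(\kmax^3/M)$. Together
with~\eqref{loopless}, this gives
\begin{equation}\label{simple}
 |\Hrk|=\frac{\Phi}{\prod_{i=1}^n k_i!}\,
 \exp\left(-\frac{(r-1)M_2}{2M}+O(\varepsilon)\right).
\end{equation}

\medskip\noindent
\emph{Forbidden edges.} Conditional on being simple, $G(Q)$ is uniform on
$\Hrk$. By~\eqref{q}, the proportion of $\Hrk$ containing some edge of $X$ is
therefore at most
\[
 \frac{tq}{1-qM/r}=O(\tau).
\]
Since $\tau=o(1)$, it follows that $|\Hrkx|/|\Hrk|=\exp(O(\tau))$. This is the
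first assertion, and multiplying by~\eqref{simple} gives the second.
\end{proof}

\section{An application}\label{s:application}

Corollary~\ref{contain} can be used in place of~\cite[Corollary~1.2]{AG} when
counting substructures. For example, the following formula was obtained for
fixed $r$ and $k$ by Cooper, Frieze, Molloy and Reed~\cite{CFMR}, and for
$r^4k^2=o(n)$ in~\cite{AG}. The calculation from~\cite{AG} now covers a somewhat
wider range.

\begin{corollary}
Let $r\geq 3$ divide $n$, let $k\geq 2$, and suppose that $r^2k+k^2=o(n)$. If
$Z$ counts the perfect matchings of a uniformly random simple $k$-regular
$r$-uniform hypergraph on $V$, then
\[
 \E(Z)=\sqrt{r}\left(k\left(\frac{k-1}{k}\right)^{(r-1)(k-1)}\right)^{n/r}
 \exp\left(\frac{r-1}{2}+O\left(\frac{r^2k+k^2}{n}\right)\right).
\]
\end{corollary}

\begin{proof}
There are $n!/\big((n/r)!\,r!^{n/r}\big)$ possible perfect matchings, that is,
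partitions of $V$ into edges. Each has $t=n/r$ and $\xvec=(1,\ldots,1)$, so
$\beta=O\big((r^2k+k^2)/n\big)$. Summing Corollary~\ref{contain} over them gives
\[
 \E(Z)=k^n\binom{kn/r}{n/r}\binom{kn}{n}^{-1}
 \exp\left(\frac{r-1}{2}+O(\beta)\right).
\]
It remains to apply Stirling's formula, in the form
\[
 \binom{km}{m}=\sqrt{\frac{k}{2\pi(k-1)m}}
 \left(\frac{k^k}{(k-1)^{k-1}}\right)^{m}e^{O(1/m)},
\]
with $m=n/r$ and $m=n$.
\end{proof}

\end{document}
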